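\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\sC}{\mathscr C}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bW}{\mathbf W}
\newcommand{\bu}{\mathbf u}
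\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\operatorname{Law}}

\title{Large deviations for mean-field systems with common noise:\\ the pathwise approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove large deviation principles for $N$ interacting diffusions with a common noise whose coefficient depends on both the state and the empirical measure. Earlier results require this noise to be additive or to vanish as $N\to\infty$. We first freeze the common noise as a rough path. For every such path we obtain a large deviation principle with a relative entropy as rate function, and this gives the conditional principle for Brownian common noise. We then prove an upper bound that is uniform over rough paths whose size grows with $N$. It identifies the unconditional rate function as the lower semicontinuous envelope of the classical action, minimized over all smooth substitutes for the common noise. The coefficients are periodic in space, and the idiosyncratic noise is nondegenerate.
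\end{abstract}

\section{Introduction}

This paper is concerned with rare events in a large population exposed to a common shock. The population is described by the system
\begin{equation}\label{eq:system}
dX^i_t=b(X^i_t,\mu^N_t)\,dt+\sigma(X^i_t,\mu^N_t)\,dW^i_t+\sigma^0(X^i_t,\mu^N_t)\circ dB_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\end{equation}
Here $B,W^1,\dots,W^N$ are independent Brownian motions, and the initial states are i.i.d.\ with law $\lambda$ and independent of the noises. Let $L^N$ be the empirical measure of the trajectories $X^1,\dots,X^N$. We ask for the large deviations of $L^N$ at speed $N$, both conditionally on $B$ (the \emph{quenched} problem) and unconditionally (the \emph{annealed} problem).

To describe the answer, take a smooth path $h$ and a law $\nu$ on path space with marginals $\nu_t$. Let $P^{h,\nu}$ be the law of
\begin{equation}\label{eq:smooth}
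dX_t=\big(b(X_t,\nu_t)+\sigma^0(X_t,\nu_t)\dot h_t\big)dt+\sigma(X_t,\nu_t)\,dW_t,\qquad X_0\sim\lambda,
\end{equation}
and, with $H$ denoting relative entropy, set
\begin{equation}\label{eq:J}
I^h(\nu):=H(\nu\,|\,P^{h,\nu}),\qquad J(\nu):=\lim_{\eta\downarrow0}\ \inf\big\{I^h(\nu'):h\text{ smooth},\ \dd(\nu',\nu)\le\eta\big\}.
\end{equation}
We show that $h\mapsto I^h$ extends to rough paths, that the extension is the quenched rate function, and that $J$ is the annealed one.

Without common noise, the theory goes back to \citet{DG}. It was extended by weak convergence methods in \citet{BDF}, and the entropy form of the rate function is studied in \citet{Fischer}. With common noise, the typical behavior of \eqref{eq:system} is well understood. We refer to \citet{KX99} and \citet{CF} for the law of large numbers, to \citet{KX04} and \citet{Nik} for fluctuations, and to \citet{HY} for recent rates on path space.

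Much less is known about large deviations. \citet{DLR}, motivated by Nash equilibria of large games, obtained an annealed principle for constant $\sigma$ and $\sigma^0$. They freeze the common noise and subtract $\sigma^0B$ from every particle. Additive noise is also the setting of \citet{CDFM} and \citet{MS}, while \citet{BC} let the intensity of the common noise tend to zero. To our knowledge, the problem has remained open for a non-vanishing coefficient $\sigma^0(x,\mu)$, in both its quenched and its annealed form.

There are two obstacles. If neither volatility depends on the measure, Girsanov's theorem relates \eqref{eq:system} to conditionally independent particles, whose large deviations are classical \citep{DZab,Wu}. This link is lost once $\sigma^0$ depends on $\mu$, because changing the measure argument changes a term that is not absolutely continuous in time. The second obstacle is that a quenched principle cannot simply be integrated over $B$. Shifts of $B$ with Cameron--Martin norm of order $\sqrt N$ cost only $e^{-O(N)}$, and along them stability estimates deteriorate by a factor $e^{c\sqrt N}$. Such paths may magnify the granularity of $\mu^N$ to a macroscopic size, so it is not clear that any mean-field formula should hold.

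Our starting point is the idea of \citet{BHYY}, who treat mean-field games by fixing one realization of the common noise as a rough path. The measure flow then becomes deterministic, only flows controlled by the rough path are admissible, and compactness comes from estimates on short time intervals. The Brownian problem is recovered by randomizing the path. Their work builds on the rough stochastic differential equations of \citet{FHL21,FHL25}. We carry this program over to large deviations, which they do not consider. Our proofs use only classical rough path theory, and they have three ingredients.

First, on a short interval we remove the frozen noise by the flow that it induces on the whole population. For a single equation this is the transformation used by \citet{Kunita} and \citet{CDFO}. Here the flow depends on the measure, so the transformed particles acquire a weak coupling through their noises (Lemma \ref{lem:particles}).

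Second, we parametrize controlled systems by their drift after the transformation. The state equations are then Lipschitz for every control of finite energy. This gives the lower bound, and the stability of the rate function with respect to the rough path.

Finally, we prove an upper bound that is uniform in the common noise (Proposition \ref{prop:upper}). We condition on an accurate record of the empirical measure at about $N^{3/4}$ times, which costs entropy $o(N)$. We then build an exact solution of the mean-field control problem that follows a randomly chosen particle. A feedback cancels the error before the common noise can amplify it, and the energy of this feedback tends to zero. The argument combines the conditioning method of \citet{Csiszar}, the low-complexity principle of \citet{CD} and \citet{Austin}, and a singular coupling drift in the manner of \citet{Wang}.

The results of the paper are the following.
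\begin{enumerate}
\item For every geometric rough path, $L^N$ satisfies a large deviation principle (LDP) with a good rate function of relative entropy form (Theorem \ref{thm:pathwise}). The quenched LDP for \eqref{eq:system} follows (Corollary \ref{cor:quenched}).
\item The annealed law of $L^N$ satisfies the weak LDP with rate function $J$. The measure flow satisfies an upper bound for all Borel sets after an arbitrarily small enlargement, and $\mu^N_T$ satisfies a full LDP (Theorem \ref{thm:annealed}).
\end{enumerate}
All three coefficients may depend on the state and on the measure, and no commutation or rank condition is imposed on $\sigma^0$. In return we assume periodicity and more regularity than \citet{DLR}, who work on $\R^d$.

Section \ref{sec:setting} defines the frozen particle system and its rate function. Section \ref{sec:pathwise} proves the pathwise LDP and the uniform upper bound. Section \ref{sec:brownian} returns to Brownian common noise. Appendix \ref{app:flow} constructs the flow, and Appendix \ref{app:entropy} recalls the entropy formulas that we use.

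\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $\cX:=C([0,T];\R^d)$. On $\cP(\cX)$ we use $\dd(\nu,\nu'):=\inf\E[1\wedge\|X-X'\|_\infty]$, with the infimum over couplings. It metrizes weak convergence, and its balls are convex.
\item $\cM:=\cP(\T^d)$, with the Wasserstein distance $\cW_1$. For $y\in\R^d$, $\delta_y$ is the Dirac mass at $y$ modulo $\mathbb Z^d$. Likewise, $\nu_t\in\cM$ is the time-$t$ marginal of $\nu\in\cP(\cX)$ modulo $\mathbb Z^d$. For $\bx\in(\R^d)^N$ we write $m^{\bx}:=\frac1N\sum_i\delta_{x^i}$.
\item $\cH:=H^{-\ell}(\T^d)$ with $\ell:=16d$, and $\|m\|^2:=\sum_{n\in\mathbb Z^d}(1+|n|^2)^{-\ell}|\hat m(n)|^2$. The map $y\mapsto\delta_y\in\cH$ is of class $C^3$, with derivatives denoted by $\nabla\delta_y$ and $\nabla^2\delta_y$. On the compact set $\cM$, we have $\|m-m'\|\le C\cW_1(m,m')$, and the two distances are uniformly equivalent.
\item Fix $\alpha\in(1/3,1/2)$. The space $\sC$ is the closure, in the $\alpha$-H\"older rough path metric, of the lifts $\mathbf h$ of smooth paths $h:[0,T]\to\R^{d_0}$. The size of $\bB=(B,\mathbb B)\in\sC$ on $[s,t]$ is
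\[
\omega_\bB(s,t)=\omega_\bB(t,s):=(t-s)^\alpha\big(\|B\|_{\alpha;[s,t]}+\|\mathbb B\|^{1/2}_{2\alpha;[s,t]}\big).
\]
A partition $0=t_0<\dots<t_K=T$ is \emph{$\eps$-fine} for $\bB$ if $\omega_\bB(t_k,t_{k+1})<\eps$ for all $k$. We put $\tau_k:=t_{k+1}-t_k$.
\item Every LDP has speed $N$. A weak LDP consists of the lower bound for open sets and the upper bound for compact sets. Unless stated otherwise, $C$ depends only on the coefficients, $T$ and $\alpha$.
\end{itemize}

\section{Particle Systems with Rough Common Noise}\label{sec:setting}

\subsection{Problem formulation and assumptions}

The particles move in $\R^d$ and the coefficients are periodic. We work throughout under the following hypothesis.

\begin{assumption}\label{ass}
The law $\lambda$ is supported in $[0,1]^d$, and $(b,\sigma,\sigma^0):\T^d\times\cM\to\R^d\times\R^{d\times d}\times\R^{d\times d_0}$ satisfy:
\begin{enumerate}
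\item $b$ is Lipschitz for $|x-x'|+\cW_1(\mu,\mu')$.
\item $\sigma$ is everywhere invertible, and is Lipschitz for $|x-x'|+\|\mu-\mu'\|$.
\item $\sigma^0$ is the restriction of a smooth map on $\T^d\times H^{-\ell'}(\T^d)$, $\ell':=17d+10$, whose derivatives of every order are bounded on bounded sets.
\end{enumerate}
\end{assumption}

\begin{remark}
Any coefficient $F\big(x,\int\Gamma(x,y)\mu(dy)\big)$ with smooth $F$ and $\Gamma$ has the required regularity. The Stratonovich form of \eqref{eq:system} is no restriction. The It\^o correction is a function of $(X^i_t,\mu^N_t)$ which does not depend on $N$ and satisfies condition 1, so it can be absorbed in $b$.
\end{remark}

Acting alone, a smooth common noise $h$ moves a population with initial law $m$ according to
\begin{equation}\label{eq:ode}
\partial_t\psi_{s,t}(y,m)=\sigma^0\big(\psi_{s,t}(y,m),\Psi_{s,t}m\big)\dot h_t,\quad \psi_{s,s}(y,m)=y,\quad \Psi_{s,t}m:=\psi_{s,t}(\cdot,m)_\#m .
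\end{equation}
We allow $t<s$. The next lemma, proved in Appendix \ref{app:flow}, extends this flow to rough paths. Fix an open ball $\mathcal O\subset\cH$ containing $\cM$.

\begin{lemma}\label{lem:flow}
There are $\eps_0>0$ and $C$ with the following property. For $\bB\in\sC$ and $\omega_\bB(s,t)<\eps_0$, there is a map $\psi_{s,t}(y,m)=y+f_{s,t}(m)(y)$ such that:
\begin{enumerate}
\item $\|f_{s,t}\|_{C^3(\mathcal O;C^\ell(\T^d))}\le C\omega_\bB(s,t)$. In this norm, $f_{s,t}$ is continuous in $\bB$ uniformly in $(s,t)$, and $\alpha$-H\"older in $t$ locally uniformly in $\bB$.
\item For $\bB=\mathbf h$ and $m\in\cM$, the map $\psi$ solves \eqref{eq:ode}.
\item For $m\in\cM$ and $s,t,r$ in an interval of size less than $\eps_0$, in any order, $\psi_{t,r}(\psi_{s,t}(y,m),\Psi_{s,t}m)=\psi_{s,r}(y,m)$.
\item $\Psi_{s,t}$ is $C$-Lipschitz on $\cM$, both for $\|\cdot\|$ and for $\cW_1$.
\end{enumerate}
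\end{lemma}

Define $\Phi_{s,t}(\bx)^i:=\psi_{s,t}(x^i,m^\bx)$ on $(\R^d)^N$, and extend it to all $s,t$ by composition. These maps are $C^3$ diffeomorphisms, and they form the flow of $dx^i=\sigma^0(x^i,m^\bx)\,d\bB$. Let $\mathbf b(\bx)$ be the vector with entries $b(x^i,m^\bx)$, and let $\bs(\bx)$ be the block diagonal matrix with entries $\sigma(x^i,m^\bx)$. Put $\mathcal A:=\mathbf b\cdot\nabla+\frac12\bs\bs^\top:\nabla^2$.

\begin{definition}\label{def:system}
A continuous adapted process $\bX$ solves the \emph{$\bB$-system with control $\bu$} if
\begin{equation}\label{eq:frozen}
d\big(\Phi_{t,0}(\bX_t)\big)=(\mathcal A\Phi_{t,0})(\bX_t)\,dt+(\nabla\Phi_{t,0}\,\bs)(\bX_t)\,(d\bW_t+\bu_t\,dt),
\end{equation}
where $\bW$ is a Brownian motion in $(\R^d)^N$ and $\bu$ is progressive with $\E\int_0^T|\bu_t|^2dt<\infty$. For $\bu=0$ this is a Lipschitz equation for $\Phi_{t,0}(\bX_t)$. We denote by $P^{N,\bB}\in\cP(\cX^N)$ the law of $\bX$ when $\bu=0$ and $\bX_0\sim\lambda^{\otimes N}$.
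\end{definition}

Since $\Phi_{t,s}=\Phi_{0,s}\circ\Phi_{t,0}$, It\^o's formula shows that on $[s,T]$ one may equivalently use $\Phi_{t,s}$ in \eqref{eq:frozen}. We may therefore restart the transformation at any deterministic times.

\subsection{Definitions and preliminaries}

Fix $\bB\in\sC$ and an $\eps_0$-fine partition $\pi$. For $t\in[t_k,t_{k+1})$ write $\psi_t:=\psi_{t_k,t}$ and $\Psi_t:=\Psi_{t_k,t}$, and let $\psi_T(y,m):=y$. Let $b_t(y,m)$ and $\sigma_t(y,m)$ denote $b$ and $\sigma$ evaluated at $(\psi_t(y,m),\Psi_tm)$. For $w\in\R^d$ and $q\in\cH$, define
\begin{align*}
A_t(y,m)&:=(\partial_y\psi_t)^{-1}\sigma_t,\qquad a_t:=A_tA_t^\top,\\
\Theta_t(y,m,w)&:=\nabla\delta_y\cdot w+\tfrac12\nabla^2\delta_y:a_t\ \in\cH,\\
U_t(y,m,w,q)&:=\sigma_t^{-1}\big(\partial_y\psi_t\,w+\tfrac12\partial^2_y\psi_t:a_t+D_m\psi_t[q]-b_t\big).
\end{align*}
Thus $U$ is the control needed by a transformed particle with drift $w$ when the transformed population has velocity $q$. After decreasing $\eps_0$, Lemma \ref{lem:flow} gives the following properties, with constants that do not depend on $\bB$ or $\pi$.
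\begin{itemize}
\item[(P1)] $A_t$ and $A_t^{-1}$ are bounded, and Lipschitz for $|y-y'|+\|m-m'\|$.
\item[(P2)] $\Theta_t$ and $U_t$ are affine in $(w,q)$. Their coefficients are bounded, and Lipschitz for $|y-y'|+\cW_1(m,m')$. These coefficients and $A$ converge uniformly when $\bB_n\to\bB$ with $\pi$ fixed.
\item[(P3)] If $\pi$ is $\eps$-fine, then $|\psi_t(y,m)-y|+\cW_1(\Psi_tm,m)\le C\eps$ and
\[
\big|U_t(y,m,w,q)-\sigma^{-1}(y,m)(w-b(y,m))\big|\le C\eps\,(1+|w|+\|q\|).
\]
\end{itemize}
We say that $Y$ \emph{restarts along} an $\cM$-valued path $m$ if
\[
Y_{t_{k+1}}=\psi_{t_k,t_{k+1}}(Y_{t_{k+1}-},m_{t_{k+1}-})\qquad\text{for all }k.
\]
This rule makes $t\mapsto\psi_t(Y_t,m_t)$ continuous. Differential equations for $Y$ are always understood on each interval $[t_k,t_{k+1})$.

\begin{lemma}\label{lem:particles}
Let $\bY_t:=\Phi_{t,t_k}(\bX_t)$ on $[t_k,t_{k+1})$ and $m^N_t:=m^{\bY_t}$. Thus $X^i_t=\psi_t(Y^i_t,m^N_t)$, and each $Y^i$ restarts along $m^N$. There are deterministic functions $R^{ij}_t(\by)$, Lipschitz in $\by$ and with $|R^{ij}_t|\le C$, such that $\bX$ solves the $\bB$-system with some control $\bu$ if and only if
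\begin{equation}\label{eq:Y}
dY^i_t=w^i_t\,dt+A_t(Y^i_t,m^N_t)\,dW^i_t+\frac1N\sum_jR^{ij}_t(\bY_t)\,dW^j_t
\end{equation}
for some square integrable progressive $\bw$. In that case, with $q^N_t:=\frac1N\sum_j\Theta_t(Y^j_t,m^N_t,w^j_t)$,
\begin{gather}
|u^i_t-U_t(Y^i_t,m^N_t,w^i_t,q^N_t)|\le\frac CN,\qquad |w^i_t|\le C\Big(1+|u^i_t|+\frac1N\sum_j|u^j_t|\Big),\label{eq:uw}\\
\E\sup_{t_k\le t<t_{k+1}}\|m^N_t-m^N_{t_k}\|^2\le C\tau_k\Big(\frac1N+\E\int_{t_k}^{t_{k+1}}\frac1N\sum_j(1+|w^j_t|^2)\,dt\Big).\label{eq:osc}
\end{gather}
\end{lemma}

\begin{proof}
Let $g$ be $\psi_{t_k,t}$ or $\psi_{t,t_k}$, and let $G^i(\by):=g(y^i,m^\by)$. The chain rule gives
\begin{equation}\label{eq:chain}
\begin{aligned}
\partial_jG^i&=1_{i=j}\,\partial_yg+\tfrac1ND_mg[\nabla\delta_{y^j}],\\
\partial_j\partial_lG^i&=1_{i=j=l}\,\partial^2_yg+\tfrac1N1_{j=l}\,D_mg[\nabla^2\delta_{y^j}]+O\big(\tfrac1N1_{i=j}+\tfrac1N1_{i=l}+\tfrac1{N^2}\big).
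\end{aligned}
\end{equation}
The restarted form of \eqref{eq:frozen} reads $d\bY=\bw\,dt+\mathbb A\,d\bW$, where $\mathbb A:=\nabla\Phi_{t,t_k}\bs$ and $\bw:=\mathcal A\Phi_{t,t_k}+\mathbb A\bu$ are evaluated at $\bX_t$. The matrix $\mathbb A$ is invertible, so $\bu$ and $\bw$ determine each other. By Lemma \ref{lem:flow}(3), $\partial_y\psi_{t,t_k}(X^i_t,\mu^N_t)=(\partial_y\psi_t(Y^i_t,m^N_t))^{-1}$. Hence \eqref{eq:chain} with $g=\psi_{t,t_k}$ yields \eqref{eq:Y} and the second bound in \eqref{eq:uw}. It also yields
\[
(\mathbb A\mathbb A^\top)^{jl}=1_{j=l}\,a_t(Y^j_t,m^N_t)+O(1/N).
\]
Differentiating the identity $\Phi_{t_k,t}\circ\Phi_{t,t_k}=\mathrm{id}$ twice, we find
\[
\mathbf b+\bs\bu=\nabla\Phi_{t_k,t}\,\bw+\tfrac12\nabla^2\Phi_{t_k,t}:\mathbb A\mathbb A^\top .
\]
Inserting \eqref{eq:chain} with $g=\psi_t$ gives the first bound in \eqref{eq:uw}.

Finally, apply It\^o's formula to $m^N_t=\frac1N\sum_j\delta_{Y^j_t}$ in $\cH$. The drift has norm at most $\frac CN\sum_j(1+|w^j_t|)$, and the coefficient of each $dW^j$ has norm at most $C/N$. The Cauchy--Schwarz and Doob inequalities give \eqref{eq:osc}.
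\end{proof}

We now define the rate function. As in \citet{BHYY}, the equation with a frozen measure flow makes sense only if that flow follows the rough path.

\begin{definition}\label{def:rate}
A law $\nu\in\cP(\cX)$ is \emph{admissible} if $m_t:=\Psi_{t,t_k}\nu_t$ belongs to $H^1((t_k,t_{k+1});\cH)$ for every $k$. In that case let $w^\nu_t(y)$ be the unique solution $w$ of $U_t(y,m_t,w,\dot m_t)=0$. Let $Z$ solve
\begin{equation}\label{eq:ref}
dZ_t=w^\nu_t(Z_t)\,dt+A_t(Z_t,m_t)\,dW_t,\qquad Z_0\sim\lambda,
\end{equation}
restarting along $m$, and let $P^{\bB,\nu}$ be the law of $(\psi_t(Z_t,m_t))_{t\le T}$. We set
\[
I^{\bB}(\nu):=H(\nu\,|\,P^{\bB,\nu})\quad\text{if $\nu$ is admissible},\qquad I^\bB(\nu):=+\infty\quad\text{otherwise}.
\]
\end{definition}

Equation \eqref{eq:ref} is well posed, because its drift is bounded and Lipschitz with constant $C(1+\|\dot m_t\|)\in L^2(dt)$. We show below that $I^\bB$ does not depend on $\pi$.

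\begin{definition}
A \emph{controlled flow} is a triple $(Y,w,W)$ on a filtered probability space with the following properties. The process $W$ is a Brownian motion, $w$ is progressive and square integrable, and $Y$ is adapted, restarts along $m_t:=\E[\delta_{Y_t}]$, and solves
\[
dY_t=w_t\,dt+A_t(Y_t,m_t)\,dW_t .
\]
By It\^o's formula, $\dot m_t=\E[\Theta_t(Y_t,m_t,w_t)]$. The \emph{output} of the flow is the law of $(\psi_t(Y_t,m_t))_{t\le T}$. Its \emph{control} is $u_t:=U_t(Y_t,m_t,w_t,\dot m_t)$, and its \emph{cost} is $H(\Law(Y_0)|\lambda)+\frac12\E\int_0^T|u_t|^2dt$.
\end{definition}

\begin{lemma}\label{lem:control}
\begin{enumerate}
\item $I^\bB(\nu)$ is the minimal cost of a controlled flow with output $\nu$, where $\min\emptyset=\infty$.
\item If $I^\bB(\nu)<\infty$, then $\int_0^T\|\dot m_t\|^2dt\le C(1+I^\bB(\nu))$.
\item If $h$ is smooth, then $I^{\mathbf h}$ coincides with $I^h$ from \eqref{eq:J}.
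\end{enumerate}
\end{lemma}

\begin{proof}
The output $\nu$ of a controlled flow is admissible, and the path $m$ of Definition \ref{def:rate} is then $\E[\delta_{Y_t}]$. Moreover, $U_t(y,m_t,w,\dot m_t)=A_t^{-1}(w-w^\nu_t(y))$. Controlled flows with output $\nu$ are therefore exactly the solutions of \eqref{eq:ref}, with arbitrary initial law and with $dW+u\,dt$ in place of $dW$, for which $\psi_\cdot(Z,m)$ has law $\nu$. Part 1 follows from Lemma \ref{lem:entropy}.

By (P3), $|w_t|\le C(1+|u_t|)+C\eps_0(|w_t|+\|\dot m_t\|)$, while $\|\dot m_t\|\le C(1+\E|w_t|)$. Decreasing $\eps_0$ one last time gives $\|\dot m_t\|\le C(1+\E|u_t|)$, which proves part 2.

Let $h$ be smooth. If $\nu$ is admissible, It\^o's formula and \eqref{eq:ode} show that $\psi_t(Z_t,m_t)$ solves \eqref{eq:smooth}, so $P^{\mathbf h,\nu}=P^{h,\nu}$. It remains to see that $I^h(\nu)<\infty$ implies admissibility. By Lemma \ref{lem:entropy}, the canonical process $X$ is then an It\^o process under $\nu$, with square integrable drift and bounded diffusion coefficient. Hence $t\mapsto\nu_t$ is in $H^1((0,T);\cH)$. Since $\psi_{t,t_k}$ is now $C^1$ in $t$, the process $Y_t=\psi_{t,t_k}(X_t,\nu_t)$ is an It\^o process of the same kind. Thus $m_t=\E[\delta_{Y_t}]$ is of class $H^1$ on each interval.
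\end{proof}

\subsection{Stability of $I^\bB$}

\begin{proposition}\label{prop:gamma}
The function $I^\bB$ does not depend on the partition. If $\bB_n\to\bB$ in $\sC$, then:
\begin{enumerate}
\item $I^\bB(\nu)\le\liminf_nI^{\bB_n}(\nu^n)$ whenever $\nu^n\to\nu$;
\item for every $\nu$ there are $\nu^n\to\nu$ with $\limsup_nI^{\bB_n}(\nu^n)\le I^\bB(\nu)$.
\end{enumerate}
In particular, $(\bB,\nu)\mapsto I^\bB(\nu)$ is lower semicontinuous, and $I^\bB\ge J$ for every $\bB\in\sC$.
\end{proposition}

\begin{proof}
Fix a partition that is $\eps_0$-fine for $\bB$, and hence for $\bB_n$ with $n$ large. We first prove the two claims for this partition.

\emph{Claim 1.} We may assume that $I^{\bB_n}(\nu^n)$ is bounded. The paths $m^n$ converge to $m$ uniformly. By Lemma \ref{lem:control}(2), $\nu$ is admissible and $\dot m^n\to\dot m$ weakly in $L^2((0,T);\cH)$. Write $w^\nu_t(y)=\beta_t(y)+G_t(y)[\dot m_t]$, and similarly for $\nu^n$. By (P2), $\beta^n$ and $G^n$ are uniformly bounded and uniformly Lipschitz, and they converge uniformly to $\beta$ and $G$. Solve \eqref{eq:ref} for all $n$ with the same $(Z_0,W)$. Gronwall's lemma, applied on the successive intervals, gives
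\[
\E\sup_t|Z^n_t-Z_t|^2\le o(1)+C'\,\E\sup_t\Big|\int_0^tG_r(Z_r)[\dot m^n_r-\dot m_r]\,dr\Big|^2
\]
with $C'$ independent of $n$. For each sample path, the integrals are uniformly bounded, equicontinuous in $t$, and tend to zero for each $t$. The right side therefore tends to zero, and $P^{\bB_n,\nu^n}\to P^{\bB,\nu}$. We conclude by the joint lower semicontinuity of relative entropy.

\emph{Claim 2.} Assume $I^\bB(\nu)<\infty$, and take a controlled flow $(Y,w,W)$ of minimal cost. Let $(Y^n,w,W)$ be the controlled flow for $\bB_n$ with the same $Y_0$, $w$ and $W$. It exists because, by (P1), it solves a Lipschitz McKean--Vlasov equation. The difference $Y^n-Y$ has no drift, so Gronwall's lemma gives $\E\sup_t|Y^n_t-Y_t|^2\to0$. Thus the outputs converge to $\nu$. The process $w$ is fixed and square integrable. By (P2) and dominated convergence, first $\dot m^n\to\dot m$ and then $u^n\to u$ in $L^2$. Hence the costs converge.

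Now take for $\bB_n$ the lifts of smooth paths $h_n$. The two claims determine $I^\bB$ from the functions $I^{h_n}$, and these do not involve the partition by Lemma \ref{lem:control}(3). Claim 2 for this sequence also gives $I^\bB\ge J$.
\end{proof}

\section{Pathwise Large Deviations}\label{sec:pathwise}

\subsection{Step-1: the lower bound}

\begin{proposition}\label{prop:lower}
Let $\bB_N\to\bB$ in $\sC$. For every open $O\subset\cP(\cX)$ and every $\nu\in O$,
\[
\liminf_{N\to\infty}\frac1N\log P^{N,\bB_N}(L^N\in O)\ge-I^\bB(\nu).
\]
\end{proposition}

\begin{proof}
Assume $I^\bB(\nu)<\infty$, and fix a partition that is $\eps_0$-fine for $\bB$. Let $(\bar Y^i,w^i,W^i)_{i\ge1}$ be independent copies of a controlled flow of minimal cost with output $\nu$. Denote their controls by $\bar u^i$, and let $m_t:=\E[\delta_{\bar Y^1_t}]$. Let $\bY$ solve \eqref{eq:Y} for $\bB_N$ with these $w^i$ and $W^i$, starting from $Y^i_0=\bar Y^i_0$ and restarting along $m^N$. By Lemma \ref{lem:particles}, the corresponding $\bX$ solves the $\bB_N$-system with a control $\bu$ satisfying \eqref{eq:uw}.

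The difference $Y^i-\bar Y^i$ has no drift, and the last term in \eqref{eq:Y} has quadratic variation $O(1/N)$. Moreover,
\[
\|m^N_t-m_t\|\le\frac CN\sum_j|Y^j_t-\bar Y^j_t|+\Big\|\frac1N\sum_j\delta_{\bar Y^j_t}-m_t\Big\| .
\]
The supremum in $t$ of the last term tends to zero in $L^2$, by the law of large numbers in $C([t_k,t_{k+1}];\cH)$. By exchangeability, (P1), (P2) and Gronwall's lemma on the successive intervals,
\[
\E\sup_t|Y^1_t-\bar Y^1_t|^2+\E\sup_t\|m^N_t-m_t\|^2\to0 .
\]
Consequently $L^N\to\nu$ in probability.

By (P2) and dominated convergence, $q^N_t-\frac1N\sum_j\Theta_t(\bar Y^j_t,m_t,w^j_t)$ tends to zero in $L^2(dt\otimes d\PP;\cH)$. The law of large numbers then gives $q^N\to\dot m$ in that space. Using \eqref{eq:uw} and dominated convergence again, we obtain $u^1\to\bar u^1$ in $L^2$. With $Q^N:=\Law(\bX)$, Lemma \ref{lem:entropy}(2) yields
\[
\limsup_N\tfrac1NH(Q^N|P^{N,\bB_N})\le I^\bB(\nu).
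\]
Since $Q^N(L^N\in O)\to1$, the claim follows from the elementary inequality $Q(E)\log P(E)\ge-H(Q|P)-\log2$.
\end{proof}

\subsection{Step-2: an upper bound that is uniform in the common noise}

An \emph{$(N,\eps)$-grid} for $\bB$ is an $\eps$-fine partition such that
\begin{equation}\label{eq:grid}
K\le3N^{3/4}\qquad\text{and}\qquad N^{-2}\le\tau_k\le TN^{-3/4}\quad\text{for all }k.
\end{equation}
The following proposition is the core of the paper. It requires no bound on the norm of $\bB$ beyond the existence of a grid.

\begin{proposition}\label{prop:upper}
For all $c,\eta>0$ there are $\eps\in(0,\eps_0)$ and $N_0$ with the following property. Let $N\ge N_0$, let $\bB\in\sC$ have an $(N,\eps)$-grid, and let $E\subset\cX^N$ be a Borel set with $P^{N,\bB}(E)\ge e^{-cN}$. Then there are $\bar\nu\in\cP(\cX)$ and a probability measure $Q$ concentrated on $E$ such that
\[
I^\bB(\bar\nu)\le c+\eta,\qquad \dd\big(\bar\nu,\E^Q[L^N]\big)\le\eta,\qquad Q\Big(\sup_t\cW_1(\mu^N_t,\bar\nu_t)\le\eta\Big)>0 .
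\]
\end{proposition}

Fix $c$, $\eps$, $\bB$, the grid and $E$, and use the coordinates of Lemma \ref{lem:particles} for this grid. In this subsection $C$ may also depend on $c$, but never on $\eps$, $N$, $\bB$, $E$ or the grid. The terms $o(1)$ and the phrase ``$N$ large'' may depend on $c$ and $\eps$, but not on $\bB$, $E$ or the grid. We first choose $Q$.

\begin{lemma}\label{lem:condition}
For $N$ large, there is a probability measure $Q$ concentrated on $E$ under which $\bX$ solves the $\bB$-system with a control $\bu$, and such that the following hold, with $\E=\E^Q$:
\begin{enumerate}
\item $\|m^N_t-\E m^N_t\|\le N^{-3}$ a.s., for $t=t_k$ and $t=t_{k+1}-$, $0\le k<K$;
\item $H(\Law(\bX_0)|\lambda^{\otimes N})+\frac12\E\int_0^T|\bu_t|^2dt\le N(c+o(1))$;
\item $\E[\cE^2]\le C$, where $\cE:=\frac1N\sum_i\int_0^T(1+|w^i_t|^2)\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier coefficients of elements of $\cM$ are bounded by one. The modes $|n|>R$ therefore contribute at most $CR^{d-2\ell}=CR^{-31d}$ to a squared distance. Take $R$ to be a large multiple of $N^{6/(31d)}$, and round the remaining $O(N^{6/31})$ coefficients to a small multiple of $N^{-3}$. For $N$ large, this partitions $\cM$ into at most $\exp(N^{1/5})$ Borel cells of diameter at most $N^{-3}$.

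Record the cells that contain the $2K$ measures $m^N_{t_k}$ and $m^N_{t_{k+1}-}$. By \eqref{eq:grid}, there are at most $\exp(6N^{19/20})$ possible records. One of them defines a subset $E'\subset E$ with $P^{N,\bB}(E')=e^{-c'N}$ and $c'\le c+6N^{-1/20}$. Let $Q:=P^{N,\bB}(\cdot\,|E')$. Part 1 holds by construction. Since $H(Q|P^{N,\bB})=c'N$, Lemma \ref{lem:entropy}(1) provides $\bu$ and part 2.

Let $D$ be the density of $\Law(\bX_0)$ with respect to $\lambda^{\otimes N}$, and put $S:=\int_0^T|\bu_t|^2dt$. The density formula in Lemma \ref{lem:entropy}(1) gives, $Q$-a.s.,
\[
0\le\tfrac12S=c'N-\log D-\int_0^T\bu_t\cdot d\bW_t .
\]
We have $\E[(\log D)_-^2]\le\sup_{z\le1}z\log^2z\le1$. The stochastic integral has second moment $\E S\le2c'N$. Hence $\E S^2\le CN^2$, and part 3 follows from \eqref{eq:uw}.
\end{proof}

Adjoin an index $\iota$, uniform on $\{1,\dots,N\}$, independent of everything else and known at time zero. Then $W^\iota$ is a Brownian motion, $\Law(X^\iota)=\E L^N$ and $\E[\delta_{Y^\iota_t}]=\E m^N_t$. By the convexity and superadditivity of relative entropy,
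\begin{equation}\label{eq:tagged}
H(\Law(X^\iota_0)|\lambda)+\frac12\E\int_0^T|u^\iota_t|^2dt\le c+o(1).
\end{equation}
Put $\varrho_t:=t_{k+1}-t+N^{-6}$ on $[t_k,t_{k+1})$. Define $\bar Y$ by $\bar Y_0=X^\iota_0$ and
\begin{equation}\label{eq:track}
d\bar Y_t=\bar w_t\,dt+A_t(\bar Y_t,\bar m_t)\,dW^\iota_t,\qquad \bar w_t:=w^\iota_t-\frac{\Delta_t}{\varrho_t},\qquad\Delta_t:=\bar Y_t-Y^\iota_t,
\end{equation}
restarting along $\bar m_t:=\E[\delta_{\bar Y_t}]$. This is a Lipschitz McKean--Vlasov equation, so $(\bar Y,\bar w,W^\iota)$ is a controlled flow. Let $\bar\nu$ be its output and $\bar u$ its control.

\begin{lemma}\label{lem:track}
For $N$ large,
\[
\sup_t\E|\Delta_t|^2=o(1),\qquad \E\int_0^T\frac{|\Delta_t|^2}{\varrho_t^2}\,dt\le CN^{-1/4}\log N,\qquad Q\Big(\sup_t|\Delta_t|>\eps\Big)\le N^{-5}.
\]
\end{lemma}

\begin{proof}
Let $e_k:=\E\int_{t_k}^{t_{k+1}}(1+|w^\iota_t|^2)\,dt$ and $\Lambda_k:=\tau_ke_k+1/N$. Then $\sum_ke_k\le C$, and \eqref{eq:grid} gives
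\begin{equation}\label{eq:Lambda}
\sum_k\Lambda_k\le CN^{-1/4}.
\end{equation}
By \eqref{eq:osc} and Lemma \ref{lem:condition}(1), $\E\|m^N_t-\E m^N_t\|^2\le C\Lambda_k$ on $[t_k,t_{k+1})$. We also have
\begin{equation}\label{eq:mm}
\|\bar m_t-m^N_t\|\le C\,\E|\Delta_t|+\|m^N_t-\E m^N_t\| .
\end{equation}

Subtracting \eqref{eq:Y} from \eqref{eq:track} gives $d\Delta=-\varrho^{-1}\Delta\,dt+dM$ for a martingale $M$. By (P1), the density of its quadratic variation is at most
\[
C\min\big\{1,\ |\Delta_t|^2+\|\bar m_t-m^N_t\|^2+1/N\big\}.
\]
Thus $\phi(t):=\E|\Delta_t|^2$ satisfies $\phi'\le-2\phi/\varrho+C\phi+C\Lambda_k$, that is,
\[
(\varrho^{-2}\phi)'\le C\varrho^{-2}\phi+C\Lambda_k\varrho^{-2}.
\]
Since $\int_{t_k}^t\varrho_r^{-2}dr\le\varrho_t^{-1}$ and $\varrho_{t_k}\ge\tau_k$, we obtain
\begin{equation}\label{eq:phi}
\phi(t)\le C\frac{\varrho_t^2}{\tau_k^2}\,\phi(t_k)+C\Lambda_k\varrho_t,\qquad t_k\le t<t_{k+1}.
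\end{equation}
In particular, $\phi(t_{k+1}-)\le CN^{-8}\phi(t_k)+CN^{-6}$.

The restart map is Lipschitz. By \eqref{eq:mm} and Lemma \ref{lem:condition}(1) at time $t_{k+1}-$, it follows that $\phi(t_{k+1})\le C\phi(t_{k+1}-)+CN^{-6}$. As $\phi(0)=0$, induction gives, for $N$ large,
\begin{equation}\label{eq:reset}
\phi(t_k)\le CN^{-6}\qquad\text{for all }k.
\end{equation}
The first claim follows from \eqref{eq:phi} and \eqref{eq:reset}. They also give
\[
\int_{t_k}^{t_{k+1}}\frac{\phi(t)}{\varrho_t^2}\,dt\le CN^{-4}+C\Lambda_k\log N .
\]
Summing over $k$ and using \eqref{eq:Lambda} proves the second claim.

For the third claim, normalize $M_{t_k}=0$ and integrate by parts:
\[
\Delta_t=\frac{\varrho_t}{\varrho_{t_k}}\Delta_{t_k}+M_t-\varrho_t\int_{t_k}^t\frac{M_r}{\varrho_r^2}\,dr .
\]
Hence $\sup|\Delta|\le|\Delta_{t_k}|+2\sup|M|$ on $[t_k,t_{k+1})$. By \eqref{eq:reset} and the exponential martingale inequality, the probability in question is at most
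\[
CK\big(\eps^{-2}N^{-6}+\exp(-\eps^2N^{3/4}/C)\big),
\]
and this is at most $N^{-5}$ for $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Consider the events
\[
G:=\Big\{\sup_t|\Delta_t|\le\eps\Big\},\qquad G':=\Big\{\max_k\sup_{t_k\le t<t_{k+1}}\|m^N_t-m^N_{t_k}\|\le\eps\Big\}.
\]
By \eqref{eq:osc}, $Q(G'^c)\le C\eps^{-2}N^{-3/4}$. By \eqref{eq:mm}, \eqref{eq:osc} and the two preceding lemmas, we have $\sup_t\|\bar m_t-m^N_t\|\le2\eps$ on $G'$ for $N$ large. Let
\[
\varpi(\eps):=\eps+\sup\{\cW_1(m,m'):m,m'\in\cM,\ \|m-m'\|\le2\eps\},
\]
which tends to zero with $\eps$. Then $\theta_t:=1\wedge(|\Delta_t|+\cW_1(\bar m_t,m^N_t))$ is at most $\varpi(\eps)$ on $G\cap G'$.

Put $\cE^\iota: =\int_0^T(1+|w^\iota_t|^2)\,dt$. We have $\E[(\cE^\iota)^2]\le N\E[\cE^2]$. The event $G'$ does not involve $\iota$, so $\E[1_{G'^c}\cE^\iota]=\E[1_{G'^c}\cE]$. Therefore
\begin{equation}\label{eq:theta}
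\begin{aligned}
\E\int_0^T\theta_t^2(1+|w^\iota_t|^2)\,dt&\le\varpi(\eps)^2\,\E\cE+\big(Q(G^c)\,N\,\E\cE^2\big)^{1/2}+\big(Q(G'^c)\,\E\cE^2\big)^{1/2}\\
&\le C\varpi(\eps)^2+o(1).
\end{aligned}
\end{equation}

We now compare the controls. Apply (P3) to $\bar u$ and, through \eqref{eq:uw}, to $u^\iota$. Since $\sigma^{-1}$ and $b$ are bounded and Lipschitz,
\[
|\bar u_t-u^\iota_t|\le C\frac{|\Delta_t|}{\varrho_t}+C\theta_t(1+|w^\iota_t|)+C\eps\big(1+|w^\iota_t|+\|q^N_t\|+\|\dot{\bar m}_t\|\big)+\frac CN .
\]
Here $\|q^N_t\|\le\frac CN\sum_j(1+|w^j_t|)$ and $\|\dot{\bar m}_t\|\le C(1+\E|\bar w_t|)$. Lemma \ref{lem:track} and \eqref{eq:theta} show that
\[
\|\bar u-u^\iota\|_{L^2(dt\otimes dQ)}\le C\varpi(\eps)+o(1).
\]
Together with \eqref{eq:tagged} and Lemma \ref{lem:control}(1), this gives $I^\bB(\bar\nu)\le c+C\varpi(\eps)+o(1)$.

Finally, by (P3), $\sup_t|\psi_t(\bar Y_t,\bar m_t)-X^\iota_t|\le C\eps$ on $G$, so $\dd(\bar\nu,\E L^N)\le C\eps+o(1)$. Likewise $\sup_t\cW_1(\mu^N_t,\bar\nu_t)\le C\varpi(\eps)$ on $G'$, and $Q(G')>0$. It remains to choose $\eps$ small and then $N_0$ large.
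\end{proof}

\subsection{Step-3: exponential tightness}

\begin{lemma}\label{lem:tight}
If $\bB_N\to\bB$ in $\sC$, then the laws of $L^N$ under $P^{N,\bB_N}$ are exponentially tight.
\end{lemma}

\begin{proof}
Fix a partition that is $\eps_0$-fine for $\bB$, and let $N$ be large. Constants $C'$ may depend on the partition and on the sequence. Let $[x]$ be the $\frac13$-H\"older seminorm of a path. Suppose that the event $E:=\{\frac1N\sum_i[X^i]>R\}$ has probability $e^{-cN}>0$, and let $Q$ be the law conditioned on $E$.

By Lemma \ref{lem:entropy}(1) and \eqref{eq:uw}, $\E^Q\frac1N\sum_i\int_0^T|w^i_t|^2dt\le C(1+c)$. The martingale part of each $Y^i$ has a bounded diffusion coefficient. By Kolmogorov's criterion, $\E^Q\frac1N\sum_i[Y^i]\le C(1+c)$ on each interval of the partition. On such an interval, Lemma \ref{lem:flow} gives
\[
|X^i_t-X^i_r|\le C'\Big(|t-r|^\alpha+|Y^i_t-Y^i_r|+\frac1N\sum_j|Y^j_t-Y^j_r|\Big).
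\]
Hence $R\le C'(1+c)$, that is, $P^{N,\bB_N}(E)\le e^{-N(R/C'-1)}$. The laws $\nu$ that start in $[0,1]^d$ and satisfy $\int[x]\,\nu(dx)\le R$ form a compact set, which completes the proof.
\end{proof}

\subsection{Step-4: the large deviation principle}

\begin{theorem}\label{thm:pathwise}
Let Assumption \ref{ass} hold, and let $\bB_N\to\bB$ in $\sC$. Under $P^{N,\bB_N}$, the empirical measures $L^N$ satisfy the LDP in $\cP(\cX)$ with the good rate function $I^\bB$.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop:lower}. Let $0<c<I^\bB(\nu)$. By Proposition \ref{prop:gamma}, there is $\eta>0$ such that, for $N$ large, $I^{\bB_N}>c+\eta$ on the closed ball of radius $2\eta$ around $\nu$. Take $\eps$ from Proposition \ref{prop:upper}. Since $(\bB_N)$ is bounded, the uniform partition with $\lceil N^{3/4}\rceil$ intervals is an $(N,\eps)$-grid for $N$ large.

Let $E:=\{\dd(L^N,\nu)\le\eta\}$. By convexity, $\dd(\E^Q[L^N],\nu)\le\eta$ for every $Q$ concentrated on $E$. Proposition \ref{prop:upper} therefore forces $P^{N,\bB_N}(E)<e^{-cN}$ for $N$ large. A finite covering gives the upper bound for compact sets. By Lemma \ref{lem:tight} and \citet[Lemma 1.2.18]{DZ}, the upper bound extends to closed sets and $I^\bB$ is good.
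\end{proof}

\section{The Case of Brownian Common Noise}\label{sec:brownian}

\subsection{Randomization of the rough path}

From now on, $\bB$ is the Stratonovich lift of the Brownian motion $B$ in \eqref{eq:system}. We use three standard facts, for which we refer to \citet{FV} and \citet{FH}. The lift belongs to $\sC$ a.s. Its law charges every nonempty open subset of $\sC$ \citep[see also][]{LQZ}. Finally, the square of its homogeneous $\alpha$-H\"older norm has a finite exponential moment.

\begin{lemma}\label{lem:random}
The conditional law of the solution of \eqref{eq:system} given $B$ is $P^{N,\bB}$, a.s.
\end{lemma}

\begin{proof}
For the Brownian lift, $\Phi_{0,t}$ is the Stratonovich flow of $dx^i=\sigma^0(x^i,m^\bx)\circ dB$ \citep[Chapter 9]{FH}. Solve \eqref{eq:frozen} with $\bu=0$ and with these adapted coefficients. Since $B$ is independent of $(\bX_0,\bW)$, the solution has conditional law $P^{N,\bB}$. By the It\^o--Wentzell formula it also solves \eqref{eq:system}, and no cross variation appears because $B$ and $\bW$ are independent. Pathwise uniqueness for \eqref{eq:system} concludes the proof. This is the argument of \citet{CDFO}.
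\end{proof}

\begin{corollary}\label{cor:quenched}
Under Assumption \ref{ass}, for almost every realization of $B$, the conditional laws of $L^N$ given $B$ satisfy the LDP in $\cP(\cX)$ with the good rate function $I^\bB$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:random} with Theorem \ref{thm:pathwise}.
\end{proof}

The next lemma shows that Proposition \ref{prop:upper} covers every Brownian path that matters at speed $N$. It is an elementary version of the counting estimates of \citet{CLL}.

\begin{lemma}\label{lem:grid}
For every $\eps>0$, $\ \frac1N\log\PP(\bB\text{ has no $(N,\eps)$-grid})\to-\infty$.
\end{lemma}

\begin{proof}
Let $n:=\lceil N^{3/4}\rceil$, $\tau:=T/n$, and $\zeta_j:=\tau^{-1/2}\omega_\bB(j\tau,(j+1)\tau)$ for $0\le j<n$. By scaling, the $\zeta_j$ are i.i.d., with a law that does not depend on $N$. Moreover, $\E e^{\gamma\zeta_0^2}<\infty$ for some $\gamma>0$. Hence
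\[
\PP\Big(\sum_j\zeta_j^2>N^{5/4}\Big)\le C^ne^{-\gamma N^{5/4}}.
\]
Outside this event, cut the $j$-th interval into $n_j:=1+\lfloor(\sqrt\tau\zeta_j/\eps)^{1/\alpha}\rfloor$ equal parts. Each part has size at most $n_j^{-\alpha}\sqrt\tau\zeta_j<\eps$. Since $2<1/\alpha<3$, for $N$ large we have
\[
\sum_jn_j\le n+\eps^{-1/\alpha}\Big(\tau\sum_j\zeta_j^2\Big)^{1/(2\alpha)}\le n+\eps^{-1/\alpha}(TN^{1/2})^{1/(2\alpha)}\le3N^{3/4}.
\]
The parts have length between $\tau/(3N^{3/4})$ and $\tau$, so \eqref{eq:grid} holds for $N$ large.
\end{proof}

\subsection{The annealed large deviation principle}

For $F\subset C([0,T];\cM)$, let $F^\eta$ be its closed $\eta$-neighborhood for the distance $\sup_t\cW_1$. Recall $J$ from \eqref{eq:J}.

\begin{theorem}\label{thm:annealed}
Under Assumption \ref{ass}, the system \eqref{eq:system} has the following properties.
\begin{enumerate}
\item $L^N$ satisfies the weak LDP in $\cP(\cX)$ with rate function $J$.
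\item For every Borel set $F\subset C([0,T];\cM)$,
\[
\limsup_{N\to\infty}\frac1N\log\PP(\mu^N\in F)\le-\lim_{\eta\downarrow0}\ \inf\big\{J(\nu):(\nu_t)_{t\le T}\in F^\eta\big\}.
\]
\item $\mu^N_T$ satisfies the LDP in $\cM$ with the good rate function
\[
J_T(\mu):=\lim_{\eta\downarrow0}\ \inf\{J(\nu):\cW_1(\nu_T,\mu)\le\eta\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Lower bound in part 1.} Let $O$ be open, let $\nu\in O$, let $h$ be smooth with $I^h(\nu)<\infty$, and let $\eta>0$. Proposition \ref{prop:lower} holds along every sequence converging to $\mathbf h$. Hence there are a neighborhood $V$ of $\mathbf h$ and an integer $N_0$ such that
\[
P^{N,\bB'}(L^N\in O)\ge e^{-N(I^h(\nu)+\eta)}\qquad\text{for all }\bB'\in V,\ N\ge N_0 .
\]
We have $\PP(\bB\in V)>0$, and this probability does not depend on $N$. By Lemma \ref{lem:random}, $\liminf_N\frac1N\log\PP(L^N\in O)\ge-I^h(\nu)$. Since $O$ is open, the infimum of $I^h(\nu)$ over $h$ and $\nu\in O$ equals $\inf_OJ$.

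\emph{Upper bounds in parts 1 and 2.} By Lemma \ref{lem:random}, for every $\eps>0$ and every Borel set $E\subset\cX^N$,
\begin{equation}\label{eq:split}
\PP(\bX\in E)\le\PP(\bB\text{ has no $(N,\eps)$-grid})+\sup_{\bB'}P^{N,\bB'}(E),
\end{equation}
where the supremum runs over the rough paths that have an $(N,\eps)$-grid. The first term is negligible by Lemma \ref{lem:grid}.

Let $0<c<J(\nu)$. As $J$ is lower semicontinuous, there is $\eta>0$ such that $J>c+\eta$ on the closed ball of radius $2\eta$ around $\nu$. By Proposition \ref{prop:gamma}, the same holds for every $I^{\bB'}$. Take $E=\{\dd(L^N,\nu)\le\eta\}$, and take $\eps$ from Proposition \ref{prop:upper}. That proposition and the convexity of balls show that the supremum in \eqref{eq:split} is at most $e^{-cN}$ for $N$ large. A finite covering gives the upper bound for compact sets.

For part 2, let $c>0$ be smaller than the limit in the statement. Choose $\eta$ such that $J(\nu)>c+\eta$ whenever $(\nu_t)\in F^\eta$, and take $E=\{\mu^N\in F\}$. If $P^{N,\bB'}(E)\ge e^{-cN}$, Proposition \ref{prop:upper} produces $\bar\nu$ with $(\bar\nu_t)\in F^\eta$ and $J(\bar\nu)\le I^{\bB'}(\bar\nu)\le c+\eta$. This is impossible, so the supremum in \eqref{eq:split} is again at most $e^{-cN}$.

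\emph{Part 3.} The function $J_T$ is lower semicontinuous on the compact space $\cM$, and hence good. For open $O\subset\cM$ we have $\inf_OJ_T=\inf\{J(\nu):\nu_T\in O\}$, so the lower bound follows from part 1. For closed $F_0\subset\cM$, apply part 2 to the set of flows that end in $F_0$. By compactness of $F_0$, the resulting limit is at least $\inf_{F_0}J_T$.
\end{proof}

\begin{remark}
The function $J$ vanishes at the solution of the McKean--Vlasov equation driven by any smooth $h$, so its level sets are in general not compact. This already happens for additive noise, and it is the reason why the annealed upper bounds of \citet{DLR} are also stated for compact or enlarged sets.
\end{remark}

\begin{remark}
Periodicity and the regularity of $\sigma$ and $\sigma^0$ in the measure make the record in Lemma \ref{lem:condition} cheap. Ellipticity turns the feedback in \eqref{eq:track} into a control. We have not treated non-periodic coefficients on $\R^d$ or a degenerate $\sigma$. On the other hand, Theorem \ref{thm:pathwise} uses no probabilistic property of the common noise. It gives a quenched LDP for any independent noise with a lift in $\sC$, such as fractional Brownian motion with Hurst index greater than $1/3$.
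\end{remark}

\appendix

\section{The flow induced by the common noise}\label{app:flow}

We use the following local form of the basic estimates for rough differential equations \citep[Chapter 8]{FH}, obtained by rescaling $[s,t]$ to the unit interval.

\medskip
\noindent\textbf{Fact.} \emph{Let $V$ be a family of $d_0$ vector fields on a Banach space, with $C^3$ norm at most $L$ on the unit ball. There are $\eps_1$ and $C$, depending only on $L$, $\alpha$ and $T$, such that the following holds for smooth $h$ with $\omega_{\mathbf h}(s,t)<\eps_1$. The solution of $\dot z=V(z)\dot h$, $z_s=0$, stays in the unit ball between $s$ and $t$, and}
\[
|z_r-z_{r'}|\le C\,\omega_{\mathbf h}(s,t)\,\Big|\frac{r-r'}{t-s}\Big|^\alpha .
\]
\emph{For two such drivers, the uniform distance between the solutions is at most $C$ times the rough path distance between the lifts.}

\medskip
The case $t<s$ is included, because time reversal preserves these norms.

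\begin{proof}[Proof of Lemma \ref{lem:flow}]
For $f\in C^\ell(\T^d;\R^d)$ and $m\in\cH$, define $\Pi(f,m)\in H^{-\ell'}$ by
\[
\langle\Pi(f,m),\varphi\rangle:=\langle m,\varphi\circ(\mathrm{id}+f)\rangle .
\]
We have $H^{\ell'}\subset C^{\ell+9}$ and $C^\ell\subset H^\ell$, and $C^\ell$ is a Banach algebra. By Taylor's formula, $f\mapsto(\varphi\mapsto\varphi\circ(\mathrm{id}+f))$ is of class $C^7$ from $C^\ell$ into the bounded operators from $H^{\ell'}$ to $C^\ell$. Its derivatives are bounded on bounded sets. By Assumption \ref{ass}(3), the same is true of
\[
V(f,m):=\sigma^0\big(\mathrm{id}+f,\Pi(f,m)\big),
\]
viewed as a map from $C^\ell\times\cH$ to $(C^\ell)^{d_0}$.

For smooth $h$, let $f_{s,t}(m)$ solve $\dot f=V(f,m)\dot h$ with $f=0$ at time $s$. For $m\in\cM$ this is \eqref{eq:ode}. By the theory of ordinary differential equations, $f_{s,t}$ is $C^3$ in $m$. Fix unit vectors $v_1,v_2,v_3\in\cH$. The eight derivatives $D_m^{|S|}f[(v_i)_{i\in S}]$, $S\subset\{1,2,3\}$, jointly solve an equation of the same form in $(C^\ell)^8$, started from zero. Its vector fields have bounded $C^3$ norm on the unit ball, uniformly in $m\in\mathcal O$ and in the $v_i$.

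The Fact now gives the bounds in part 1 for smooth drivers. It also shows that $f_{s,t}$ is Cauchy in $C^3(\mathcal O;C^\ell)$, uniformly in $(s,t)$, when smooth drivers converge in $\sC$. The limit defines $f_{s,t}$ for $\bB\in\sC$, and parts 1 and 2 follow. Part 3 holds for smooth drivers by uniqueness in \eqref{eq:ode}, and it passes to the limit.

For part 4, write $\psi^m:=\psi_{s,t}(\cdot,m)$. If $\eps_0$ is small, then $\psi^m$ is a diffeomorphism close to the identity in $C^\ell$, so $\|\varphi\circ\psi^m\|_{H^\ell}\le C\|\varphi\|_{H^\ell}$. For $m,m'\in\cM$,
\[
\langle\Psi_{s,t}m-\Psi_{s,t}m',\varphi\rangle=\langle m-m',\varphi\circ\psi^m\rangle+\langle m',\varphi\circ\psi^m-\varphi\circ\psi^{m'}\rangle .
\]
The last term is at most $C\|\nabla\varphi\|_\infty\|m-m'\|$ in absolute value. Testing against the unit ball of $H^\ell$, and then against $1$-Lipschitz functions, proves the two claims.
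\end{proof}

\section{Relative entropy and change of drift}\label{app:entropy}

Let $P$ be the law on path space defined by one of the equations \eqref{eq:smooth}, \eqref{eq:frozen} with $\bu=0$, or \eqref{eq:ref} followed by the map $\psi_t(\cdot,m_t)$. In each case the diffusion matrix is invertible and the equation is strongly well posed. The path is therefore a non-anticipative function of the initial state and the driving Brownian motion, and conversely. The following statement thus reduces to the classical one for Wiener measure \citep{Follmer,Leonard}. The subscript $0$ denotes the law of the initial state.

\begin{lemma}\label{lem:entropy}
\begin{enumerate}
\item If $H(Q|P)<\infty$, then under $Q$ the canonical process solves the same equation with $dW+u\,dt$ in place of $dW$. Here $W$ is a $Q$-Brownian motion, $u$ is progressive, and
\begin{gather*}
\log\frac{dQ}{dP}=\log\frac{dQ_0}{dP_0}+\int_0^Tu_t\cdot dW_t+\frac12\int_0^T|u_t|^2dt\qquad Q\text{-a.s.},\\
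H(Q|P)=H(Q_0|P_0)+\frac12\E^Q\int_0^T|u_t|^2dt .
\end{gather*}
\item If a process on any filtered probability space solves the equation with $dW+u\,dt$ in place of $dW$, then its law $Q$ satisfies $H(Q|P)\le H(Q_0|P_0)+\frac12\E\int_0^T|u_t|^2dt$.
\end{enumerate}
\end{lemma}

\begin{thebibliography}{99}\small

\bibitem[Austin(2019)]{Austin} Austin T (2019) The structure of low-complexity Gibbs measures on product spaces. \emph{Ann. Probab.} 47:4002--4023.

\bibitem[Bayraktar et~al.(2026)]{BHYY} Bayraktar E, He X, Yu X, Yuan F (2026) Mean-field games with rough common noise: the compactification approach. arXiv:2602.22602.

\bibitem[Budhiraja and Conroy(2022)]{BC} Budhiraja A, Conroy M (2022) Empirical measure and small noise asymptotics under large deviation scaling for interacting diffusions. \emph{J. Theoret. Probab.} 35:295--349.

\bibitem[Budhiraja et~al.(2012)]{BDF} Budhiraja A, Dupuis P, Fischer M (2012) Large deviation properties of weakly interacting processes via weak convergence methods. \emph{Ann. Probab.} 40:74--102.

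\bibitem[Cass et~al.(2013)]{CLL} Cass T, Litterer C, Lyons T (2013) Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41:3026--3050.

\bibitem[Chatterjee and Dembo(2016)]{CD} Chatterjee S, Dembo A (2016) Nonlinear large deviations. \emph{Adv. Math.} 299:396--450.

\bibitem[Coghi et~al.(2020)]{CDFM} Coghi M, Deuschel JD, Friz PK, Maurelli M (2020) Pathwise McKean--Vlasov theory with additive noise. \emph{Ann. Appl. Probab.} 30:2355--2392.

\bibitem[Coghi and Flandoli(2016)]{CF} Coghi M, Flandoli F (2016) Propagation of chaos for interacting particles subject to environmental noise. \emph{Ann. Appl. Probab.} 26:1407--1442.

\bibitem[Crisan et~al.(2013)]{CDFO} Crisan D, Diehl J, Friz PK, Oberhauser H (2013) Robust filtering: correlated noise and multidimensional observation. \emph{Ann. Appl. Probab.} 23:2139--2160.

\bibitem[Csisz\'ar(1984)]{Csiszar} Csisz\'ar I (1984) Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12:768--793.

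\bibitem[Dawson and G\"artner(1987)]{DG} Dawson DA, G\"artner J (1987) Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics} 20:247--308.

\bibitem[Delarue et~al.(2020)]{DLR} Delarue F, Lacker D, Ramanan K (2020) From the master equation to mean field game limit theory: large deviations and concentration of measure. \emph{Ann. Probab.} 48:211--263.

\bibitem[Dembo and Zeitouni(1998)]{DZ} Dembo A, Zeitouni O (1998) \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer).

\bibitem[Dinwoodie and Zabell(1992)]{DZab} Dinwoodie IH, Zabell SL (1992) Large deviations for exchangeable random vectors. \emph{Ann. Probab.} 20:1147--1166.

\bibitem[Fischer(2014)]{Fischer} Fischer M (2014) On the form of the large deviation rate function for the empirical measures of weakly interacting systems. \emph{Bernoulli} 20:1765--1801.

\bibitem[F\"ollmer(1985)]{Follmer} F\"ollmer H (1985) An entropy approach to the time reversal of diffusion processes. \emph{Stochastic Differential Systems}, 156--163 (Springer).

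\bibitem[Friz and Hairer(2020)]{FH} Friz PK, Hairer M (2020) \emph{A Course on Rough Paths}, 2nd ed. (Springer).

\bibitem[Friz et~al.(2021)]{FHL21} Friz PK, Hocquet A, L\^e K (2021) Rough stochastic differential equations. arXiv:2106.10340.

\bibitem[Friz et~al.(2025)]{FHL25} Friz PK, Hocquet A, L\^e K (2025) McKean--Vlasov equations with rough common noise. arXiv:2507.13149.

\bibitem[Friz and Victoir(2010)]{FV} Friz PK, Victoir NB (2010) \emph{Multidimensional Stochastic Processes as Rough Paths} (Cambridge University Press).

\bibitem[He and Yuan(2026)]{HY} He X, Yuan F (2026) Sharp functional quantization and empirical Wasserstein rates for It\^o processes. arXiv:2608.07879.

\bibitem[Kunita(1990)]{Kunita} Kunita H (1990) \emph{Stochastic Flows and Stochastic Differential Equations} (Cambridge University Press).

\bibitem[Kurtz and Xiong(1999)]{KX99} Kurtz TG, Xiong J (1999) Particle representations for a class of nonlinear SPDEs. \emph{Stochastic Process. Appl.} 83:103--126.

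\bibitem[Kurtz and Xiong(2004)]{KX04} Kurtz TG, Xiong J (2004) A stochastic evolution equation arising from the fluctuations of a class of interacting particle systems. \emph{Commun. Math. Sci.} 2:325--358.

\bibitem[Ledoux et~al.(2002)]{LQZ} Ledoux M, Qian Z, Zhang T (2002) Large deviations and support theorem for diffusion processes via rough paths. \emph{Stochastic Process. Appl.} 102:265--283.

\bibitem[L\'eonard(2012)]{Leonard} L\'eonard C (2012) Girsanov theory under a finite entropy condition. \emph{S\'eminaire de Probabilit\'es XLIV}, 429--465 (Springer).

\bibitem[Mimikos-Stamatopoulos(2023)]{MS} Mimikos-Stamatopoulos N (2023) A mean field game approach to large deviations for empirical measures under common noise. arXiv:2310.08033.

\bibitem[Nikolaev(2025)]{Nik} Nikolaev P (2025) Fluctuation behaviour for interacting particle systems with common noise. arXiv:2504.05044.

\bibitem[Wang(2011)]{Wang} Wang FY (2011) Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds. \emph{Ann. Probab.} 39:1449--1467.

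\bibitem[Wu(2004)]{Wu} Wu L (2004) Large deviation principle for exchangeable sequences: necessary and sufficient condition. \emph{J. Theoret. Probab.} 17:967--978.

\end{thebibliography}

\end{document}
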